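\documentclass[leqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sch{{\mathcal S}}
\def\O{{\mathcal O}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Loss of regularity from the pseudo-conformal law]{Loss of
regularity for supercritical Schr\"odinger equations from the
pseudo-conformal law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of T.~Alazard and R.~Carles on
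the loss of regularity for the defocusing nonlinear Schr\"odinger
equation below the critical Sobolev exponent. No approximate solution
is needed. The pseudo-conformal law forces a concentrated datum to
spread faster than its low frequencies can travel, so the mass has to
move to high frequencies. The argument covers every real
mass-supercritical power.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is concerned with the Cauchy problem
\begin{equation}\label{eq:nls}
  i\d_t \psi+\frac{1}{2}\Delta \psi = |\psi|^{2\si}\psi
  \quad ;\quad \psi_{\mid t=0}=\varphi,
\end{equation}
where $x\in\R^n$, $n\ge1$, and $\si>2/n$ is a real number. The
condition on $\si$ means that the scaling exponent
\begin{equation*}
  s_c=\frac n2-\frac1\si
\end{equation*}
is positive. For integer $\si$, local well-posedness holds in $H^s$
when $s\ge s_c$ \cite{CW90}. When $0<s<s_c$, data which are small in
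$H^s$ may give rise to solutions which are large in $H^s$ after an
arbitrarily short time \cite{CCT}. T.~Alazard and R.~Carles \cite{AC}
showed that some weaker Sobolev norms become large as well. Our
purpose is to give a simple proof of their result.

\begin{theorem}\label{theo:main}
Let $n\ge1$, $\si>2/n$ and $0<s<s_c$. There are data
$(\varphi^h)_{0<h\le1}$ in $\Sch(\R^n)$, global weak solutions
$\psi^h$ to \eqref{eq:nls} with these data, and times $t^h>0$, such
that as $h\to0$,
\begin{equation*}
  \|\varphi^h\|_{H^s}\to0\quad ;\quad t^h\to0\quad ;\quad
  \|\psi^h(t^h)\|_{H^k}\to+\infty,\quad
  \forall k>\frac{s}{1+\si(s_c-s)}\cdot
\end{equation*}
\end{theorem}

For integer $\si$, this is \cite[Theorem~1.1]{AC}. Weak solutions are
those of Definition~\ref{def:weak} below, and the $H^k$ norm of a
function which is not in $H^k$ is $+\infty$.
\smallbreak

The phenomenon was discovered by G.~Lebeau \cite{Lebeau} for the wave
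equation. For \eqref{eq:nls}, the proofs that we know all compare a
rescaled solution with a smooth solution of a compressible Euler
system. In the cubic case, R.~Carles \cite{CaARMA} relied on the WKB
analysis of E.~Grenier \cite{Grenier}. L.~Thomann \cite{Thomann} used
WKB expansions in an analytic framework. The most economical of these
arguments is the one in \cite{AC}. It has three steps: solving the
Euler system in the presence of vacuum, estimating a modulated energy,
and reaching the exponents $k<1$ with a wave packet transform.
R.~Carles and L.~Gassot \cite{CG} have since developed the modulated
energy method to obtain the loss near any datum, for $s\le2$. None of
the three steps appears in the present proof.
\smallbreak

Recall that \eqref{eq:nls} formally preserves the $L^2$ norm and the
energy
\begin{equation*}
  E(\psi)=\frac12\|\nabla\psi\|_{L^2}^2
  +\frac1{\si+1}\|\psi\|_{L^{2\si+2}}^{2\si+2}.
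\end{equation*}
If $s_c>1$, we may take $s=n\si/(2\si+2)\in\,]1,s_c[$. Then
$H^s\subset H^1\cap L^{2\si+2}$ and $s=1+\si(s_c-s)$, so we recover
\cite[Corollary~1.3]{AC}:

\begin{corollary}
If $n\ge3$ and $\si>2/(n-2)$, there are Schwartz data going to zero
in $H^1\cap L^{2\si+2}$, associated weak solutions $\psi^h$, and
times $0<t^h\to0$, such that $\|\psi^h(t^h)\|_{H^k}\to+\infty$ for
every $k>1$.
\end{corollary}

Smooth solutions may blow up when $s_c>1$ \cite{MRRS}, so the meaning
of the word solution has to be specified. We keep the one of
\cite{AC}.

\begin{definition}\label{def:weak}
We call $\psi$ a global weak solution with datum
$\varphi\in H^1\cap L^{2\si+2}$ if:
\begin{itemize}
\item $\psi\in C(\R;L^2)$, and $\psi$ is bounded and weakly continuous
  from $\R$ to $H^1\cap L^{2\si+2}$.
\item $\psi(0)=\varphi$, and the equation in \eqref{eq:nls} holds in
  ${\mathcal D}'(\R\times\R^n)$.
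\item $\|\psi(t)\|_{L^2}=\|\varphi\|_{L^2}$ and
  $E(\psi(t))\le E(\varphi)$ for all $t\in\R$.
\end{itemize}
\end{definition}

The weak solutions that we use agree with the smooth ones as long as
the latter exist (Remark~\ref{rem:smooth}). Besides the conservation
of mass, the only property which enters the argument is the
pseudo-conformal inequality
\begin{equation}\label{eq:pc}
  \|(x+it\nabla)\psi(t)\|_{L^2}^2
  +\frac{2t^2}{\si+1}\|\psi(t)\|_{L^{2\si+2}}^{2\si+2}
  \le \|x\varphi\|_{L^2}^2 .
\end{equation}
To see why it suffices, suppose that $\varphi$ is concentrated at
scale $h$ near the origin. The first term of \eqref{eq:pc} ties
position to frequency: $x=t\xi+\O(h)$. The part of $\psi(t)$ with
frequencies $|\xi|\lesssim h/t$ is therefore still within a distance
$\O(h)$ of the origin. By the second term, this region contains almost
no mass once $t\gg h^{2+\si(s_c-s)}$. For $t$ slightly above this
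threshold, almost all the mass must then lie at frequencies
$|\xi|\ge h/t$, and this gives the exponent of
Theorem~\ref{theo:main}.
\smallbreak

The ingredients are classical. The pseudo-conformal law is due to
J.~Ginibre and G.~Velo \cite{GV79}. Its semi-classical form is
recorded in \cite[\S6]{ACBKW}, and dispersive bounds which are uniform
in the semi-classical parameter are studied in \cite{CaDisp}. The
concentrating data and the rescaling come from \cite{CCT,CaARMA,AC}.
The conflict between dispersion and confinement of the mass is the
basis of the blow-up results of \cite{MUK,Xin} for compactly supported
fluids. Our contribution is to obtain the confinement from a frequency
cut-off, and to observe that the full loss of regularity follows.

\section{Reduction of the problem}\label{sec:reduc}

Fix any $a_0\in\Sch(\R^n)$ with $\|a_0\|_{L^2}=1$. For $0<h\le1$, let
$\ell=1+|\log h|$ and
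\begin{equation*}
  \varphi^h(x)=\frac{h^{s-n/2}}{\ell}\,a_0\Big(\frac xh\Big)
  \quad ;\quad
  \eps=\ell^{\si+1}h^{\si(s_c-s)}
  \quad ;\quad t^h=\eps h^2 .
\end{equation*}
As $h\to0$, we have
$\|\varphi^h\|_{H^s}\le\ell^{-1}\|a_0\|_{H^s}\to0$. Since $s<s_c$, we
also have $\eps\to0$ and $t^h\to0$. Given a weak solution $\psi^h$
with datum $\varphi^h$, set
\begin{equation}\label{eq:u}
  u^h(x)=\ell\,h^{n/2-s}\,\psi^h(t^h,hx).
\end{equation}
The conservation of mass gives $\|u^h\|_{L^2}=1$. With $D=-i\nabla$,
a change of variables yields
\begin{equation*}
  \|\psi^h(t^h)\|_{\dot H^k}
  =\frac{h^{s-k}}{\ell}\|u^h\|_{\dot H^k}
  =\frac{h^{s-k(1+\si(s_c-s))}}{\ell^{1+k(\si+1)}}\,
  \big\||\eps D|^ku^h\big\|_{L^2}.
\end{equation*}
For $k$ as in Theorem~\ref{theo:main}, the exponent of $h$ in the last
fraction is negative, so this fraction goes to infinity. It is
therefore enough to prove:

\begin{proposition}\label{prop:reduc}
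The weak solutions $\psi^h$ can be chosen so that
\begin{equation*}
  \liminf_{h\to0}\big\||\eps D|^ku^h\big\|_{L^2}\ge1,
  \quad\forall k>0 .
\end{equation*}
\end{proposition}

Any choice which satisfies \eqref{eq:pc} will do. We check in
\S\ref{sec:pc} that there is one, and conclude in \S\ref{sec:end}.

\section{The pseudo-conformal inequality}\label{sec:pc}

Let $\Sigma=\{u\in H^1(\R^n)\ ;\ xu\in L^2(\R^n)\}$, with its natural
norm. By Rellich's theorem, the embedding $\Sigma\subset L^2$ is
compact.

\begin{lemma}\label{lem:pc}
Let $\si>2/n$ and $\varphi\in\Sch(\R^n)$. Then \eqref{eq:nls} has a
global weak solution such that for all $t\in\R$, $\psi(t)\in\Sigma$
and \eqref{eq:pc} holds.
\end{lemma}

We construct it in the usual way, by truncation and compactness (see
\cite{Lebeau,AC}). The only precaution is to truncate at the
mass-critical growth, which preserves the sign in the pseudo-conformal
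law.

For the truncated equation, we quote the textbook theory of
energy-subcritical nonlinearities; see
\cite[Chapter~4, \S6.1 and Proposition~6.5.1]{Caz}. Let
$f:[0,\infty[\,\to[0,\infty[$ be continuous, with
\begin{equation}\label{eq:sub}
  \big|f(|z|^2)z-f(|z'|^2)z'\big|\le C(|z|+|z'|)^{4/n}|z-z'|,
  \quad\forall z,z'\in\C,
\end{equation}
and let $F(y)=\int_0^yf$. For $\varphi\in\Sigma$, the problem
\begin{equation}\label{eq:nlsf}
  i\d_t\psi+\frac12\Delta\psi=f(|\psi|^2)\psi
  \quad ;\quad\psi_{\mid t=0}=\varphi
\end{equation}
has a solution $\psi\in C(\R;\Sigma)$, which is unique in $C(I;H^1)$
on every interval $I\ni0$. Write $\rho=|\psi|^2$. The mass $\int\rho$
and the energy
${\mathcal E}=\frac12\|\nabla\psi\|_{L^2}^2+\int F(\rho)$ are
constant. The function $V(t)=\|x\psi(t)\|_{L^2}^2$ is $C^2$, and obeys
the virial identities
\begin{equation}\label{eq:virial}
  V'=2\IM\int\overline\psi\,x\cdot\nabla\psi\quad ;\quad
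  V''=2\|\nabla\psi\|_{L^2}^2+2n\int\big(\rho f(\rho)-F(\rho)\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:pc}]
\emph{Truncation.} For $m\ge1$, set
\begin{equation*}
  f_m(y)=\min\big(y^\si,my^{2/n}\big)\quad ;\quad
  F_m(y)=\int_0^yf_m .
\end{equation*}
On any bounded interval, $f_m(y)=y^\si$ for large $m$. For all $y>0$
but one, we have $\frac2nf_m\le yf_m'\le\si f_m$. Since
$f_m\le my^{2/n}$, this gives \eqref{eq:sub}, with a constant
depending on $m$. Adding $f_m$ and integrating, we also find
\begin{equation}\label{eq:fF}
  \Big(1+\frac2n\Big)F_m(y)\le yf_m(y)\le(\si+1)F_m(y).
\end{equation}
Let $\psi_m$ solve \eqref{eq:nlsf} with $f=f_m$, and let $\rho_m$,
${\mathcal E}_m$, $V_m$ be the associated quantities. Expanding the
square and using the first identity in \eqref{eq:virial}, we have
\begin{equation*}
  P_m(t):=\|(x+it\nabla)\psi_m\|_{L^2}^2+2t^2\int F_m(\rho_m)
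  =V_m-tV_m'+2t^2{\mathcal E}_m .
\end{equation*}
By the second identity,
\begin{equation*}
  P_m'(t)=t\,(4{\mathcal E}_m-V_m'')
  =2t\int\big((n+2)F_m(\rho_m)-n\rho_mf_m(\rho_m)\big).
\end{equation*}
The integrand is non-positive by \eqref{eq:fF}, so $P_m$ is maximal at
$t=0$. Since $f_m(y)\le y^\si$, we obtain for all $t\in\R$:
\begin{equation}\label{eq:bounds}
  \|\psi_m(t)\|_{L^2}=\|\varphi\|_{L^2}\quad ;\quad
  {\mathcal E}_m\le E(\varphi)\quad ;\quad
  P_m(t)\le\|x\varphi\|_{L^2}^2 .
\end{equation}

\emph{Passage to the limit.} By \eqref{eq:bounds}, $\psi_m(t)$ is
bounded in $\Sigma$, uniformly in $m$ and locally uniformly in $t$.
Let $N_m=f_m(\rho_m)\psi_m$ and $q=1+\frac1{2\si+1}$, the conjugate
exponent of $2\si+2$. From $|N_m|\le|\psi_m|^{2\si+1}$ and
\eqref{eq:fF},
\begin{equation*}
  |N_m|^q\le|N_m|\,|\psi_m|=\rho_mf_m(\rho_m)\le(\si+1)F_m(\rho_m),
\end{equation*}
so $N_m$ is bounded in $L^\infty(\R;L^q)$. As $L^q\subset H^{-n}$, the
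equation shows that $\d_t\psi_m$ is bounded in $L^\infty(\R;H^{-n})$.
By interpolation with the $H^1$ bound, the $\psi_m$ are equicontinuous
with values in $L^2$. Ascoli's theorem provides a subsequence which
converges to some $\psi$ in $C([-T,T];L^2)$ for all $T$, and almost
everywhere in $\R\times\R^n$. Then $N_m\to|\psi|^{2\si}\psi$ almost
everywhere, hence in $L^1_{\rm loc}$ because $q>1$. Thus $\psi$ solves
\eqref{eq:nls} in ${\mathcal D}'$, and its mass is constant.

For each fixed $t$, $\psi_m(t)$ converges to $\psi(t)$ weakly in
$\Sigma$. Along a further subsequence,
$F_m(\rho_m(t))\to|\psi(t)|^{2\si+2}/(\si+1)$ almost everywhere. Weak
lower semicontinuity and Fatou's lemma turn \eqref{eq:bounds} into
$E(\psi(t))\le E(\varphi)$ and \eqref{eq:pc}. Finally, $\psi$ is
weakly continuous in $H^1\cap L^{2\si+2}$, being bounded in that space
and continuous in $L^2$.
\end{proof}

\begin{remark}\label{rem:smooth}
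Suppose that \eqref{eq:nls} has a solution in
$C([0,T];H^1)\cap L^\infty([0,T]\times\R^n)$. For large $m$, it also
solves the truncated equation. By uniqueness, it equals $\psi_m$,
hence $\psi$, on $[0,T]$.
\end{remark}

\section{End of the proof of Theorem~\ref{theo:main}}\label{sec:end}

Fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, and $\chi(\xi)=1$
for $|\xi|\le1$. The next estimate expresses the confinement of low
frequencies. It does not involve the equation.

\begin{lemma}\label{lem:low}
There is a constant $C$ such that for all $\eps\in\,]0,1]$, $R>0$ and
$u\in\Sigma\cap L^{2\si+2}$,
\begin{equation*}
  \|\chi(\eps D)u\|_{L^2}\le
  CR^{\frac{n\si}{2\si+2}}\|u\|_{L^{2\si+2}}
  +\frac CR\big(\|(x+i\eps\nabla)u\|_{L^2}+\|u\|_{L^2}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $w=\chi(\eps D)u$. Split $\R^n$ at $|x|=R$, and apply H\"older's
inequality in the ball:
\begin{equation*}
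  \|w\|_{L^2}\le CR^{\frac{n\si}{2\si+2}}\|w\|_{L^{2\si+2}}
  +\frac1R\|xw\|_{L^2}.
\end{equation*}
The $L^1$ norm of the convolution kernel of $\chi(\eps D)$ does not
depend on $\eps$, so $\|w\|_{L^{2\si+2}}\le C\|u\|_{L^{2\si+2}}$.
Next, $x$ acts as $i\nabla_\xi$ on the Fourier side, and
$x=(x+i\eps\nabla)+\eps D$. Therefore
\begin{equation*}
  xw=\chi(\eps D)(x+i\eps\nabla)u+\eps D\,\chi(\eps D)u
  +i\eps(\nabla\chi)(\eps D)u .
\end{equation*}
The symbols $\chi$, $\xi\chi$ and $\nabla\chi$ are bounded, and
Plancherel's formula gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduc}]
Let $\psi^h$ be given by Lemma~\ref{lem:pc}. In terms of the function
$u^h$ from \eqref{eq:u}, the three quantities in \eqref{eq:pc} at time
$t^h=\eps h^2$ are
\begin{align*}
  \|x\varphi^h\|_{L^2}^2
  &=\ell^{-2}h^{2s+2}\,\|xa_0\|_{L^2}^2,\\
  \|(x+it^h\nabla)\psi^h(t^h)\|_{L^2}^2
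  &=\ell^{-2}h^{2s+2}\,\|(x+i\eps\nabla)u^h\|_{L^2}^2,\\
  (t^h)^2\|\psi^h(t^h)\|_{L^{2\si+2}}^{2\si+2}
  &=\ell^{-2}h^{2s+2}\,
  \big(\eps^2\ell^{-2\si}h^{2+2\si s-n\si}\big)
  \|u^h\|_{L^{2\si+2}}^{2\si+2}.
\end{align*}
Since $2+2\si s-n\si=-2\si(s_c-s)$, the factor in parentheses equals
$\ell^2$. So \eqref{eq:pc} becomes
\begin{equation*}
  \|(x+i\eps\nabla)u^h\|_{L^2}^2
  +\frac{2\ell^2}{\si+1}\|u^h\|_{L^{2\si+2}}^{2\si+2}
  \le\|xa_0\|_{L^2}^2 .
\end{equation*}
In particular, $u^h\to0$ in $L^{2\si+2}$. Recall that
$\|u^h\|_{L^2}=1$, and that $\eps\le1$ for small $h$.
Lemma~\ref{lem:low} yields
\begin{equation*}
  \limsup_{h\to0}\|\chi(\eps D)u^h\|_{L^2}
  \le\frac CR\big(\|xa_0\|_{L^2}+1\big),\quad\forall R>0,
\end{equation*}
that is, $\chi(\eps D)u^h\to0$ in $L^2$. For every $k>0$, we have
$|\xi|^k\ge1-\chi(\xi)\ge0$, hence
\begin{equation*}
  \big\||\eps D|^ku^h\big\|_{L^2}
  \ge\big\|u^h-\chi(\eps D)u^h\big\|_{L^2}
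  \ge1-\|\chi(\eps D)u^h\|_{L^2}\longrightarrow1 .
\end{equation*}
This proves Proposition~\ref{prop:reduc}, and with it
Theorem~\ref{theo:main}.
\end{proof}

\section{Final remarks}\label{sec:final}

Ill-posedness in the sense of Hadamard \cite[Corollary~1.6]{AC}
follows at once. Let $s$ and $k$ be as in Theorem~\ref{theo:main}, and
let $H^\infty=\bigcap_rH^r$. Suppose that for some $T>0$, each
Schwartz datum in the unit ball of $H^s$ has a solution in
$C([0,T];H^\infty)$. By Remark~\ref{rem:smooth}, the solution with
datum $\varphi^h$ is $\psi^h$. The flow map from $H^s$ to
$C([0,T];H^k)$ is therefore not continuous at the origin.
\smallbreak

The semi-classical statement \cite[Theorem~2.1]{AC} is also a
consequence of our two lemmas. For $a_0\in\Sch(\R^n)\setminus\{0\}$,
and $\eps>0$ now a free parameter, consider
\begin{equation*}
  i\eps\d_tv^\eps+\frac{\eps^2}2\Delta v^\eps=|v^\eps|^{2\si}v^\eps
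  \quad ;\quad v^\eps_{\mid t=0}=a_0 .
\end{equation*}
A solution is $v^\eps(\tau)=\eps^{1/\si}\psi(\eps\tau)$, where $\psi$
is given by Lemma~\ref{lem:pc} with $\varphi=\eps^{-1/\si}a_0$. For
this solution, \eqref{eq:pc} reads
\begin{equation*}
  \|(x+i\eps\tau\nabla)v^\eps(\tau)\|_{L^2}^2
  +\frac{2\tau^2}{\si+1}\|v^\eps(\tau)\|_{L^{2\si+2}}^{2\si+2}
  \le\|xa_0\|_{L^2}^2 .
\end{equation*}
Apply Lemma~\ref{lem:low} with $\eps\tau$ in place of $\eps$. If we
fix $R$ large, and then $\tau$ large, both independent of $\eps$, we
get $\|\chi(\eps\tau D)v^\eps(\tau)\|_{L^2}\le\frac12\|a_0\|_{L^2}$
whenever $\eps\tau\le1$. Consequently,
\begin{equation*}
  \big\||\eps D|^kv^\eps(\tau)\big\|_{L^2}
  \ge\frac{\|a_0\|_{L^2}}{2\tau^k},\quad
  \forall k>0,\ \forall\eps\in\,]0,1/\tau].
\end{equation*}

This shows where the simplification comes from. Geometric optics
describes $v^\eps$ for small $\tau$, while the Euler flow is smooth.
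Theorem~\ref{theo:main} leaves us free to take $\tau$ large, since the
original time goes to zero anyway, and for large $\tau$ an \emph{a
priori} estimate is enough.

The earlier methods do give information beyond
Theorem~\ref{theo:main}, which we do not recover. They identify the
limits of the density and of the current, and they extend to other
geometries \cite{AC,Thomann,CG} or to focusing nonlinearities
\cite{Thomann}. By contrast, \eqref{eq:pc} relies on the Euclidean
structure and on the defocusing sign.

\end{document}
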